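\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{On the strong Markov property of $G$-SDEs for Borel functions}
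\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We determine when the strong Markov property for stochastic differential equations driven by $G$-Brownian motion ($G$-SDEs) extends from continuous to Borel cylinder functions. We show that $G$-Brownian motion has this property at all optional times if and only if it can hit the range of every admissible covariance matrix from every point of its state space. The corresponding condition on the diffusion coefficient gives the property for $G$-SDEs, with no ellipticity assumption and no restriction on the optional time. The proof uses a coupling, which also shows that the condition is necessary and sufficient for a H\"older estimate for the associated semigroup. In particular, in dimension two there is exactly one exceptional $G$, up to a linear change of coordinates.

\section{Introduction}

For a classical stochastic differential equation (SDE) with Lipschitz coefficients, the strong Markov property is the identity
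\begin{equation}\label{classical}
E_P[\varphi(X^x_{\tau+t_1},\dots,X^x_{\tau+t_m})|\F_{\tau+}]=E_P[\varphi(X^y_{t_1},\dots,X^y_{t_m})]_{y=X^x_\tau}\qquad\text{on }\{\tau<\infty\},
\end{equation}
valid for every optional time $\tau$ and every bounded Borel function $\varphi$. The usual proof treats continuous $\varphi$ and then appeals to the monotone class theorem; see, e.g., \cite{KS}. This last step allows (\ref{classical}) to be applied to indicator functions, and hence to probabilities of events.

In Peng's theory of $G$-expectation \cite{Pe}, $E_P$ is replaced by a sublinear expectation $\E$, under which the covariance of the noise $B$ is only known to lie in a compact convex set $\Gamma$ of nonnegative definite matrices. For the $G$-SDE
\begin{equation}\label{sde}
dX^x_t=b(X^x_t)dt+\sum_{i,j=1}^dh_{ij}(X^x_t)d\langle B^i,B^j\rangle_t+\sigma(X^x_t)dB_t,\qquad X^x_0=x\in\R^n,
\end{equation}
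Hu, Ji and Liu \cite{HJL} constructed a conditional expectation $\E_{\tau+}$ and proved that
\begin{equation}\label{smp}
\E_{\tau+}[\varphi(X^x_{\tau+t_1},\dots,X^x_{\tau+t_m})]=\E[\varphi(X^y_{t_1},\dots,X^y_{t_m})]_{y=X^x_\tau}
\end{equation}
for bounded Lipschitz $\varphi$, provided that the capacity $c(\{\tau>T\})$ tends to $0$ as $T\to\infty$. They extended this to lower semicontinuous functions of the path. The monotone class argument is not available for $\E$, so it is natural to ask whether (\ref{smp}) holds for Borel $\varphi$.

In this paper we show that the answer depends on $\Gamma$, and we find the exact condition. Let $\V$ be the span of the ranges $\ran a$, $a\in\Gamma$, and consider
\begin{description}
\item[(N)] $c(\{y+B_t\in\ran a\text{ for some }t\ge0\})>0$ for all $a\in\Gamma$ and $y\in\V$.
\end{description}
Our main results, Theorems \ref{main} and \ref{converse}, show that the following are equivalent:
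\begin{itemize}
\item condition (N);
\item $B$ satisfies (\ref{smp}) for all bounded Borel $\varphi$ and all optional times;
\item the same is true for every $G$-SDE with $\sigma(x)\V=\R^n$ for all $x$.
\end{itemize}
When (N) fails, there are an indicator function and a set of capacity one on which the two sides of (\ref{smp}) are $0$ and $1$. For an arbitrary $G$-SDE, we prove (\ref{smp}) on the event that $\sigma(X^x_\tau)$ satisfies the analogue of (N). We also show that Borel functions of the whole path can be allowed exactly when Blumenthal's zero-one law holds (Theorem \ref{paths}). For $B$ itself, this happens only in the linear case.

The main step is a H\"older estimate for $x\mapsto\E[f(X^x_t)]$ with $f$ merely bounded, for which the analogue of (N) is again necessary and sufficient (Theorem \ref{holder}). The difficulty is that the covariance may move through matrices of different ranks, so that neither the Krylov--Safonov theorem nor a fixed reflection coupling applies. We first use (N) to couple with a martingale whose covariance stays near one matrix. Then, given an arbitrary martingale, we run this coupling only while its covariance is near a suitably chosen matrix, and copy its increments at all other times.

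We note that Nutz and van Handel \cite{NH} constructed conditional $G$-expectations of upper semianalytic functions at stopping times of the raw filtration. Their theory gives Markov properties for measurable functions (see, e.g., \cite{CN}), but with respect to $\F_\tau$. Our counterexample shows that $\F_{\tau+}$ behaves differently. Smoothing of discontinuous data by sublinear semigroups was proved under ellipticity assumptions by Criens and Niemann \cite{CN} and Criens \cite{Cr}. For $G$-SDEs with Borel data, it was recently proved by Zhao and Zhao \cite{ZZ} under local uniform ellipticity. Their estimate, combined with Section 3, would give the elliptic case of Theorem \ref{main}. In the degenerate case, Li and Li \cite{LL} computed $c(\{B_T\in A\})$ for $d=1$, and H\"older estimates are known for particular operators built from eigenvalues of the Hessian; see, e.g., \cite{BHPR}. To our knowledge, no necessary and sufficient condition was known. We borrow the use of right limits from Nutz and Soner \cite{NS}, and the reflection coupling from Lindvall and Rogers \cite{LR}.

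The paper is organized as follows. Section 2 fixes notation and quotes the results we need. In Section 3 we extend $\E_{\tau+}$ to measurable random variables. Section 4 contains the coupling and the H\"older estimate, and Section 5 the strong Markov property. In Section 6 we make (N) explicit for several classes of $G$.

\section{Preliminaries}

\subsection{$G$-expectation space}

Let $\Omega$ be the space of continuous paths $\omega:[0,\infty)\to\R^d$ with $\omega_0=0$, with the topology of locally uniform convergence. Let $B$ be the canonical process, $\F_t:=\sigma(B_s:s\le t)$, and $\F$ the Borel $\sigma$-field. We fix a nonempty compact convex set $\Gamma$ of symmetric nonnegative definite $d\times d$ matrices and put $G(A):=\frac12\max_{a\in\Gamma}\tr(aA)$. Every monotone sublinear $G$ has this form. Averaging finitely many elements of $\Gamma$, we obtain $a_*\in\Gamma$ with $\ran a_*=\V$. Matrices carry the Frobenius norm.

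\begin{definition}
A $\Gamma$-martingale is a continuous $\R^d$-valued martingale $M$, on any filtered probability space satisfying the usual conditions, such that $M_0=0$ and $d\langle M\rangle_t=a_tdt$ with $a_t\in\Gamma$.
\end{definition}

Let $\cP$ be the set of laws of $\Gamma$-martingales. It is weakly compact, invariant under Brownian scaling, and represents the $G$-expectation; see \cite{DHP} and \cite[Section 3]{NH}. For $a\in\Gamma$, it contains the law $P_a$ of Brownian motion with covariance $a$. For universally measurable $\xi$ and $A$, we write
\[
\E[\xi]:=\sup_{P\in\cP}E_P[\xi],\qquad c(A):=\sup_{P\in\cP}P(A).
\]
A property holds quasi-surely (q.s.) if it holds $P$-a.s.\ for every $P\in\cP$. For example, $B$ stays in $\V$ q.s. By \cite{DHP}, if $\phi$ is bounded and Lipschitz and $W$ is a $d$-dimensional Brownian motion, then
\begin{equation}\label{strong}
\E[\phi(B_T)]=\sup_\vartheta E\Big[\phi\Big(\int_0^T\vartheta_tdW_t\Big)\Big],
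\end{equation}
where $\vartheta$ takes values in $\{a^{1/2}:a\in\Gamma\}$ and is predictable for the filtration of $W$.

A function $\xi$ on a Polish space is upper semianalytic (u.s.a.) if the sets $\{\xi>r\}$ are analytic. Borel functions are u.s.a., and u.s.a.\ functions are universally measurable. The class is stable under countable suprema and infima, composition with Borel maps, integration against Borel kernels, and suprema over one variable; see \cite[Chapter 7]{BS}.

Let $\omega\otimes_t\omega'$ be the path that equals $\omega$ up to time $t$ and then has the increments of $\omega'$. For bounded u.s.a.\ $\xi$, set $\E_t[\xi](\omega):=\E[\xi(\omega\otimes_t\cdot)]$. For a finite $(\F_t)$-stopping time $\varrho$, set $\E_\varrho[\xi](\omega):=\E_{\varrho(\omega)}[\xi](\omega)$. The next result is \cite[Theorem 2.3, Remark 2.4 and Proposition 3.1]{NH}; the measure in (iii) is constructed in Step 3 of the proof given there.

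\begin{theorem}\label{NvH}
The function $\E_\varrho[\xi]$ is u.s.a., measurable for the universal completion of $\F_\varrho$, and changes only on a polar set when $\xi$ does. Moreover:
\begin{description}
\item[{\rm(i)}] $\E_{\varrho'}[\E_\varrho[\xi]]=\E_{\varrho'}[\xi]$ for stopping times $\varrho'\le\varrho$, and $\E_\varrho[I_D\xi]=I_D\E_\varrho[\xi]$ for $D\in\F_\varrho$;
\item[{\rm(ii)}] $E_P[\xi|\F_\varrho]\le\E_\varrho[\xi]$ $P$-a.s., for each $P\in\cP$;
\item[{\rm(iii)}] for $P\in\cP$ and $\varepsilon>0$, there is $P'\in\cP$ with $P'=P$ on $\F_\varrho$ and $E_{P'}[\xi|\F_\varrho]\ge\E_\varrho[\xi]-\varepsilon$ a.s.
\end{description}
\end{theorem}

\subsection{Stochastic differential equations driven by $G$-Brownian motion}

As in \cite{HJL}, we assume throughout that $b,h_{ij}:\R^n\to\R^n$ and $\sigma:\R^n\to\R^{n\times d}$ satisfy
\begin{description}
\item[(H1)] $h_{ij}=h_{ji}$;
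\item[(H2)] $b$, $h_{ij}$ and $\sigma$ are Lipschitz continuous.
\end{description}
Under each $P\in\cP$, the solution of (\ref{sde}) is the usual It\^o solution, and for $t\le1$,
\begin{equation}\label{moments}
\E[|X^x_t-X^y_t|^2]\le C|x-y|^2,\qquad \E[|X^x_t-x|^2]\le C(1+|x|^2)t.
\end{equation}

We recall the standard pathwise construction of the solution (cf.\ \cite{Ka,ZZ}). Let $\Omega':=C([0,\infty);\R^n)$. Define $w=\Phi^k(x,\omega)\in\Omega'$ by $w_0=x$ and, for $s\in2^{-k}\mathbb{Z}_+$ and $s\le t\le s+2^{-k}$,
\[
w_t=w_s+b(w_s)(t-s)+\sum_{i,j}h_{ij}(w_s)(\omega^i_t-\omega^i_s)(\omega^j_t-\omega^j_s)+\sigma(w_s)(\omega_t-\omega_s).
\]
The maps $\Phi^k$ are continuous and non-anticipating. Let $X$ solve (\ref{sde}) with a $\Gamma$-martingale $M$ in place of $B$ and with a bounded initial value $X_0$. The inequalities of Doob and Gronwall give
\begin{equation}\label{euler}
E\Big[\sup_{t\le T}|\Phi^k(X_0,M)_t-X_t|^2\Big]\le C2^{-k},
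\end{equation}
with $C$ independent of $M$. Let $\Phi(x,\omega):=\lim_k\Phi^k(x,\omega)$ if the limit exists, and let it be the constant path $x$ otherwise. Then $\Phi$ is Borel, and $X=\Phi(X_0,M)$ a.s.\ by the Borel--Cantelli lemma. By localization, this holds for unbounded $X_0$ as well. We always use the version $X^x=\Phi(x,B)$.

For bounded u.s.a.\ $f:\R^n\to\R$, put $T_tf(x):=\E[f(X^x_t)]$. This function is again u.s.a.

\begin{lemma}\label{approx}
Let $f:\R^n\to[0,1]$.
\begin{description}
\item[{\rm(i)}] If $f_k\downarrow f$, with $f_k$ bounded and Lipschitz, then $T_tf_k\downarrow T_tf$.
\item[{\rm(ii)}] If $f$ is u.s.a., then $T_tf=\sup\{T_tg:\ 0\le g\le f,\ g\text{ upper semicontinuous}\}$.
\end{description}
\end{lemma}
\begin{proof}
By (\ref{euler}), the map $P\mapsto E_P[f_k(X^x_t)]$ is continuous on $\cP$. Hence the sets $\{P\in\cP:E_P[f_k(X^x_t)]\ge\inf_jT_tf_j(x)\}$ are nonempty, compact and decreasing in $k$. Any $P$ in their intersection satisfies $E_P[f(X^x_t)]\ge\inf_jT_tf_j(x)$, which proves (i). For (ii), apply Lusin's theorem under each $P$ and take $g=fI_K$, with $K$ compact and $f|_K$ continuous.
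\end{proof}

\section{The conditional $G$-expectation $\E_{\tau+}$ for measurable random variables}

An optional time is a map $\tau:\Omega\to[0,\infty]$ with $\{\tau<t\}\in\F_t$ for all $t$. The $\sigma$-field $\F_{\tau+}$ consists of the $D\in\F$ with $D\cap\{\tau<t\}\in\F_t$ for all $t$. The times $\tau_k:=\tau+2^{-k}$ are stopping times, and $\F_{\tau+}=\bigcap_k\F_{\tau_k}$. For bounded u.s.a.\ $\xi$, we define
\begin{equation}\label{def}
\E_{\tau+}[\xi](\omega):=\limsup_{k\to\infty}\E_{\tau_k(\omega)}[\xi](\omega),\qquad\omega\in\{\tau<\infty\}.
\end{equation}

\begin{proposition}\label{cond}
Let $\tau$ be a finite optional time and $\xi$ be bounded and u.s.a.
\begin{description}
\item[{\rm(i)}] For each $P\in\cP$,
\[
\E_{\tau+}[\xi]=\esssup_{P'\in\cP,\ P'=P\text{ on }\F_{\tau+}}E_{P'}[\xi|\F_{\tau+}]\qquad P\text{-a.s.}
\]
\item[{\rm(ii)}] For $D\in\F_{\tau+}$, we have $\E_{\tau+}[I_D\xi]=I_D\E_{\tau+}[\xi]$ and $\E[I_D\E_{\tau+}[\xi]]=\E[I_D\xi]$.
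\item[{\rm(iii)}] If bounded u.s.a.\ functions $\xi_j$ increase to $\xi$, then $\E_{\tau+}[\xi_j]\uparrow\E_{\tau+}[\xi]$ q.s.
\item[{\rm(iv)}] If $c(\{\tau>T\})\to0$ as $T\to\infty$, then (\ref{def}) agrees q.s.\ with the conditional expectation of \cite{HJL} on the bounded elements of its domain $L^{1,\tau+}_G(\Omega)$.
\end{description}
\end{proposition}
\begin{proof}
Put $Y_k:=\E_{\tau_k}[\xi]$ and $Y:=\E_{\tau+}[\xi]$. By Theorem \ref{NvH}, $E_P[Y_k|\F_{\tau_{k+1}}]\le Y_{k+1}$ for each $P\in\cP$. Thus $(Y_k)$ is a bounded backward supermartingale, and $Y_k\to Y$ a.s.\ and in $L^1(P)$.

(i) Let $P'=P$ on $\F_{\tau+}$. Taking $\F_{\tau_k}$-measurable versions of the $Y_k$ under $P+P'$, we get one $\F_{\tau+}$-measurable version of $Y$ for both measures. Since
\[
E_{P'}[\xi|\F_{\tau+}]\le E_{P'}[Y_k|\F_{\tau+}]\to Y,
\]
the essential supremum is at most $Y$. Conversely, Theorem \ref{NvH} (iii) gives $P_k=P$ on $\F_{\tau_k}$ with
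\[
E_{P_k}[\xi|\F_{\tau+}]\ge E_P[Y_k|\F_{\tau+}]-1/k\to Y.
\]

(ii) The first identity follows from Theorem \ref{NvH} (i), and it reduces the second to the case $D=\Omega$. In that case, $E_P[\xi]\le E_P[Y]=\lim_kE_P[Y_k]\le\E[\xi]$ for every $P\in\cP$.

(iii) This follows from (i) and monotone convergence.

(iv) Let $\xi$ be a bounded Lipschitz cylinder function. Then $t\mapsto\E_t[\xi](\omega)$ is continuous by \cite[Lemma 3.3]{HJL}, so both definitions give $\E_t[\xi]|_{t=\tau}$. By (ii), they also agree on finite sums $\sum_i\xi_iI_{D_i}$, where the $\xi_i$ are such functions and $(D_i)$ is an $\F_{\tau+}$-partition. These sums are dense in $L^{1,\tau+}_G(\Omega)$ for the norm $\E[|\cdot|]$. Both operators are contractions for this norm, by sublinearity and the tower property, and (iv) follows.
\end{proof}

For a general optional time $\tau$, we have $\{\tau<m\}\in\F_{(\tau\wedge m)+}$. Hence (\ref{def}) and (ii) give
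\begin{equation}\label{local}
\E_{\tau+}[\xi]=\E_{(\tau\wedge m)+}[\xi']\ \text{ on }\{\tau<m\},\qquad\text{whenever }\xi=\xi'\text{ on }\{\tau<m\}.
\end{equation}
Statements on $\{\tau<\infty\}$ therefore reduce to the case of bounded $\tau$. We set $\varphi(X^x_{\tau+\cdot}):=0$ on $\{\tau=\infty\}$.

For $w,w'\in\Omega'$, let $w\oplus_\delta w'$ be the path that equals $w$ up to time $\delta$ and then has the increments of $w'$. For bounded u.s.a.\ $\varphi$ on $\Omega'$, define the u.s.a.\ functions
\[
\Psi_\delta\varphi(w):=\E[\varphi(w\oplus_\delta X^{w_\delta})],\qquad\Psi_{0+}\varphi(w):=\limsup_{k\to\infty}\Psi_{2^{-k}}\varphi(w).
\]
Note that $\Psi_{0+}\varphi(w)$ depends only on the germ of $w$ at time $0$.

\begin{lemma}\label{markov}
For a finite optional time $\tau$ and $\delta>0$, we have $\E_{\tau+\delta}[\varphi(X^x_{\tau+\cdot})]=\Psi_\delta\varphi(X^x_{\tau+\cdot})$ q.s.
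\end{lemma}
\begin{proof}
Put $\varrho:=\tau+\delta$. Since the $\Phi^k$ are non-anticipating, the path $(X^x_{\tau+t\wedge\delta})_{t\ge0}$ is q.s.\ equal to an $\F_\varrho$-measurable path $\eta$. Under each $P\in\cP$, the process $B_{\varrho+\cdot}-B_\varrho$ is a $\Gamma$-martingale in the shifted filtration, and $X^x_{\varrho+\cdot}$ solves the equation driven by it. Hence
\[
X^x_{\tau+\cdot}=\eta\oplus_\delta\Phi(\eta_\delta,B_{\varrho+\cdot}-B_\varrho)\qquad\text{q.s.}
\]
By Galmarino's test, the right-hand side evaluated at $\omega\otimes_{\varrho(\omega)}\omega'$ equals $\eta(\omega)\oplus_\delta\Phi(\eta_\delta(\omega),\omega')$. The definition of $\E_\varrho$ now gives the claim.
\end{proof}

Taking $\tau=0$ and using Theorem \ref{NvH} (i), we obtain, for bounded u.s.a.\ $\chi$ on $\Omega'$,
\begin{equation}\label{semigroup}
\E[\chi(X^x_{t+\cdot})]=T_tg(x),\quad\text{where }g(y):=\E[\chi(X^y)].
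\end{equation}
In particular, $T_{t+s}=T_tT_s$.

\section{H\"older estimates for $G$-SDEs}

\begin{definition}
A matrix $S\in\R^{n\times d}$ is called regular if
\[
c(\{y+SB_t\in S(\ran a)\text{ for some }t\ge0\})>0\qquad\text{for all }a\in\Gamma,\ y\in\R^n.
\]
We set $\cR:=\{x\in\R^n:\sigma(x)\text{ is regular}\}$.
\end{definition}

If $SaS^\top$ is invertible for all $a\in\Gamma$, then $S$ is trivially regular. If (N) holds, then every $S$ with $S\V=\R^n$ is regular. Put $L:=S(\ran a)$. Once $y+SB$ has hit $L$, it can be kept in $L$ by switching to the covariance $a$. Hence
\begin{equation}\label{stay}
c(\{y+SB_T\in L\})=c(\{y+SB_t\in L\text{ for some }t\le T\}).
\end{equation}

\begin{theorem}\label{holder}
A point $x_0$ belongs to $\cR$ if and only if there are a neighbourhood $O$ of $x_0$ and constants $C>0$, $\beta\in(0,1)$ such that
\begin{equation}\label{estimate}
|T_tf(x)-T_tf(y)|\le C\|f\|_\infty\Big(\frac{|x-y|}{\sqrt{t\wedge1}}\Big)^\beta
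\end{equation}
for all $x,y\in O$, $t>0$ and bounded u.s.a.\ $f$. In particular, $\cR$ is open.
\end{theorem}

The proof rests on three coupling results, in all of which $S$ is a fixed regular matrix. We shall use the following consequence of H\"older's inequality: if $P(|Z|\le\delta)\ge p$ and $E[|Z|^2]\le K$, then
\begin{equation}\label{small}
E[|Z|^\alpha]\le\delta^\alpha+(1-p)^{1-\alpha/2}K^{\alpha/2},\qquad\alpha\in(0,1).
\end{equation}
The last term tends to $1-p$ as $\alpha\downarrow0$. Below, $W=(W^1,W^2)$ denotes a $2d$-dimensional Brownian motion with $d$-dimensional components $W^1,W^2$.

\begin{lemma}\label{model}
Let $a\in\Gamma$ and $z\in\R^n$. There are $T>0$, $\alpha\in(0,1)$ and an $\R^{d\times2d}$-valued process $H$, predictable for the filtration of $W$ and with $H_tH_t^\top\in\Gamma$, such that
\[
E[|z+\Xi|^\alpha]<1,\qquad\text{where }\ \Xi:=S\Big(\int_0^TH_tdW_t-a^{1/2}W^1_T\Big).
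\]
\end{lemma}
\begin{proof}
Put $A:=Sa^{1/2}$ and $L:=\ran A=S(\ran a)$. By (\ref{stay}), there are $T_1,p>0$ with $c(\{z+SB_{T_1}\in L\})>2p$. Let $\delta>0$. Apply (\ref{strong}) to $\phi(v)=(1-\delta^{-1}\dist(z+Sv,L))^+$ and to $W^2$. This gives $\vartheta$ such that
\[
Y:=z+S\int_0^{T_1}\vartheta_tdW^2_t-AW^1_{T_1}\qquad\text{satisfies}\qquad P(\dist(Y,L)\le\delta)\ge2p.
\]
We take $H:=(0,\vartheta)$ on $[0,T_1]$. Write $Y=Y^\perp+A\eta$, where $Y^\perp\perp L$ and $\eta=A^+Y$, with $A^+$ the pseudo-inverse. Then $E[|\eta|]\le C_1$ for a constant $C_1>0$ independent of $\delta$.

After $T_1$ we use the reflection coupling. Let $e:=\eta/|\eta|$, and let $\zeta$ be the first time $t\ge T_1$ at which $\langle e,W^1_t-W^1_{T_1}\rangle=|\eta|/2$. If $\eta=0$, put $\zeta:=T_1$. Set $H:=(a^{1/2}(\Id-2ee^\top),0)$ on $(T_1,\zeta]$ and $H:=(a^{1/2},0)$ after $\zeta$. On $\{\zeta\le T\}$, we then have
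\[
z+\Xi=Y-2Ae\,\langle e,W^1_\zeta-W^1_{T_1}\rangle=Y^\perp.
\]
Choose $T:=T_1+(C_1/p)^2$. The reflection principle gives $P(\zeta>T)\le C_1/\sqrt{T-T_1}=p$. Therefore $P(|z+\Xi|\le\delta)\ge p$. Also $E[|z+\Xi|^2]\le K$, where $K$, like $p$ and $T$, does not depend on $\delta$. In (\ref{small}), choose first $\alpha$ so that the last term is less than $1$, and then $\delta$ small enough.
\end{proof}

Lemma \ref{model} is stable under small perturbations of $a$, and it can be iterated at all scales.

\begin{lemma}\label{near}
For each $a\in\Gamma$, there are $\varepsilon,\alpha,C>0$ with the following property. Let a filtered probability space carry $W$ and a progressive $\Gamma$-valued process $(a_t)$ with $|a_t^{1/2}-a^{1/2}|\le\varepsilon$ for a.e.\ $t$. Put $M:=\int_0^\cdot a_t^{1/2}dW^1_t$, and let $z\in\R^n$. Then the same filtered space carries a $\Gamma$-martingale $M'$ and a stopping time $\rho$ such that
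\[
z+SM'_t=SM_t\ \text{ for all }t\ge\rho,\qquad E[\rho^{\alpha/2}]\le C|z|^\alpha.
\]
\end{lemma}
\begin{proof}
\textit{Step 1.} The function $z\mapsto E[|z+\Xi|^\alpha]$ in Lemma \ref{model} is continuous. By Jensen's inequality, a bound smaller than $1$ remains smaller than $1$ when $\alpha$ is decreased. By compactness, we find a finite Borel partition $(O_i)$ of the unit sphere, triples $(T_i,H^i,\Xi_i)$ as in Lemma \ref{model}, and $\alpha,\theta_0\in(0,1)$ such that
\[
E[|z+\Xi_i|^\alpha]\le\theta_0\qquad\text{for }z\in O_i.
\]
Put $T:=\max_iT_i$, and choose $\varepsilon$ so that $\theta:=\theta_0+(|S|^2\varepsilon^2T)^{\alpha/2}<1$.

\textit{Step 2.} We construct $M'$ on successive intervals $[\rho_k,\rho_{k+1}]$, starting from $\rho_0:=0$. Write $Z:=z+S(M'-M)$ and $\ell_k:=|Z_{\rho_k}|$. If $\ell_k=0$, put $\rho_{k+1}:=\rho_k$. Otherwise, let $i$ be the index with $Z_{\rho_k}/\ell_k\in O_i$, and put
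\[
\rho_{k+1}:=\rho_k+T_i\ell_k^2,\qquad\widetilde W_u:=\ell_k^{-1}(W_{\rho_k+\ell_k^2u}-W_{\rho_k}).
\]
Then $\widetilde W$ is a Brownian motion independent of the past at $\rho_k$. On $(\rho_k,\rho_{k+1}]$, set
\[
dM'_t:=H^i_{(t-\rho_k)/\ell_k^2}(\widetilde W)\,dW_t.
\]
This gives
\[
Z_{\rho_{k+1}}=\ell_k\Big(\frac{Z_{\rho_k}}{\ell_k}+\Xi_i(\widetilde W)\Big)-S\int_{\rho_k}^{\rho_{k+1}}(a_t^{1/2}-a^{1/2})dW^1_t.
\]
The last term has conditional second moment at most $|S|^2\varepsilon^2T\ell_k^2$. Since $|\cdot|^\alpha$ is subadditive, we obtain $E[\ell_{k+1}^\alpha]\le\theta E[\ell_k^\alpha]$. Hence $\rho:=\lim_k\rho_k$ satisfies
\[
E[\rho^{\alpha/2}]\le T^{\alpha/2}\sum_{k\ge0}E[\ell_k^\alpha]\le\frac{T^{\alpha/2}}{1-\theta}|z|^\alpha.
\]
In particular, $\rho<\infty$ and $\ell_k\to0$ a.s. After $\rho$, set $dM':=dM$. Then $M'$ is a $\Gamma$-martingale, $Z_\rho=0$ by continuity, and $Z$ is constant after $\rho$.
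\end{proof}

We now remove the restriction on the covariance of $M$.

\begin{proposition}\label{coupling}
There are $q,r\in(0,1)$ with the following property. For every $P\in\cP$ and $z\in\R^n\setminus\{0\}$, with $s:=|z|^2/r^2$, some filtered probability space carries $\Gamma$-martingales $M$ and $M'$ such that $M$ has law $P$ on $[0,s]$ and
\[
z+SM'_s=SM_s\qquad\text{with probability at least }q.
\]
\end{proposition}
\begin{proof}
By Brownian scaling, it suffices to treat $|z|=r$ and $s=1$. Cover $\Gamma$ by finitely many sets
\[
U_j:=\{a\in\Gamma:|a^{1/2}-(a^{(j)})^{1/2}|<\varepsilon_j\},\qquad j=1,\dots,N,
\]
where $\varepsilon_j,\alpha_j,C_j$ are given by Lemma \ref{near} for $a^{(j)}\in\Gamma$. Put $q:=1/(2N)$, and choose $r$ so that $C_jN^{\alpha_j/2}r^{\alpha_j}\le q$ for all $j$.

\textit{Step 1.} On a space with filtration $(\mathcal{H}_t)$ and probability $Q$, realize $P$ as the law of $M=\int_0^\cdot a_t^{1/2}dW^1_t$; see \cite[Theorem 3.4.2]{KS}. Every path of $(a_t)_{t\le1}$ spends time at least $1/N$ in one of the sets $U_j$. So there is a deterministic index $j$ such that
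\[
Q(A_1\ge1/N)\ge1/N,\qquad\text{where }A_t:=\int_0^tJ_vdv,\quad J_t:=I_{U_j}(a_t).
\]
Redefine $a_t:=a^{(j)}$ for $t>1$, and change $M$, $J$ and $A$ accordingly. Then $\gamma_u:=\inf\{t:A_t>u\}$ is finite. In the filtration $\mathcal{G}_u:=\mathcal{H}_{\gamma_u}$, the process $\overline W_u:=\int_0^{\gamma_u}J_tdW_t$ is a Brownian motion by L\'evy's theorem, and
\[
\overline M_u:=\int_0^{\gamma_u}J_tdM_t=\int_0^ua_{\gamma_v}^{1/2}d\overline W^1_v;
\]
see \cite[Section V.1]{RY}. Moreover, $a_{\gamma_v}\in U_j$ for a.e.\ $v$. Apply Lemma \ref{near} to $\overline M$ in the filtration $(\mathcal{G}_u)$. It gives a time $\rho$ and a $\Gamma$-martingale $\overline M'$, with $d\langle\overline M'\rangle_u=a'_udu$.

\textit{Step 2.} Define
\[
M'_t:=\int_0^t(1-J_v)dM_v+\overline M'_{A_t}.
\]
We check that $M'$ is a $\Gamma$-martingale for $(\mathcal{H}_t)$. Since $\{u<A_t\}=\{\gamma_u<t\}$, the variable $A_t$ is a bounded $(\mathcal{G}_u)$-stopping time, and $\mathcal{H}_t\subset\mathcal{G}_{A_t}$. For the same reason, $\overline M'_uI_{\{u<A_t\}}$ is $\mathcal{H}_t$-measurable for each $u$. By continuity, $\overline M'_{A_t}$ is $\mathcal{H}_t$-measurable. Optional sampling now shows that $(\overline M'_{A_t})$ is an $(\mathcal{H}_t)$-martingale with quadratic variation $\int_0^tJ_va'_{A_v}dv$. Its cross-variation with $\int(1-J)dM$ vanishes, by the Kunita--Watanabe inequality. Therefore
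\[
d\langle M'\rangle_t/dt=(1-J_t)a_t+J_ta'_{A_t}\in\Gamma.
\]

Finally, $M_t=\int_0^t(1-J_v)dM_v+\overline M_{A_t}$. Thus $z+SM'_1=SM_1$ on $\{\rho\le A_1\}$, and by Markov's inequality,
\[
Q(\rho\le A_1)\ge1/N-Q(\rho>1/N)\ge1/N-C_jN^{\alpha_j/2}r^{\alpha_j}\ge q.
\]
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Put $S:=\sigma(x_0)$. In Steps 1--3 we assume that $S$ is regular, and we take $q,r$ from Proposition \ref{coupling}.

\textit{Step 1.} Let $0<R\le r/4$. Let $x\ne y$ satisfy $|x-x_0|<2R$ and $|y-x_0|<2R$. Put $z:=y-x$ and $s:=|z|^2/r^2$, so that $\sqrt s\le4R/r\le1$. Given $P\in\cP$, take $M,M'$ from Proposition \ref{coupling}, and set $X:=\Phi(x,M)$ and $Y:=\Phi(y,M')$. We claim that there are $\beta,\theta\in(0,1)$ and $R$, independent of $x,y,P$, such that
\begin{equation}\label{contract}
E[|Y_s-X_s|^\beta]\le\theta|x-y|^\beta.
\end{equation}

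The vector $Z:=z+S(M'_s-M_s)$ vanishes with probability at least $q$, and $E[|Z|^2]\le K|z|^2$ with $K$ depending only on $S,\Gamma,r$. Apply (\ref{small}) to $Z/|z|$ with $\delta=0$. This gives $\beta,\theta_1\in(0,1)$ with $E[|Z|^\beta]\le\theta_1|z|^\beta$. By (H2) and (\ref{moments}), the $L^2$ norms of $X_s-x-SM_s$ and $Y_s-y-SM'_s$ are at most
\[
C(s+R\sqrt s)\le C'R|z|,
\]
where $C'$ does not depend on $R$. Hence (\ref{contract}) holds with $\theta:=\theta_1+(2C'R)^\beta$. We fix $R$ so small that $\theta<1$.

\textit{Step 2.} Let $f:\R^n\to[0,1]$ be Lipschitz and $u(t,x):=T_tf(x)$. On $\mathcal{Q}:=\{(t,x):0<t\le1,\ |x-x_0|<R\}$, put $\lambda(t,x):=\min\{\sqrt t,\,R-|x-x_0|\}$. Let $K_f\ge0$ be the least constant such that
\[
u(t,x)-u(t,y)\le K_f\Big(\frac{|x-y|}{\lambda(t,x)}\Big)^\beta\qquad\text{for all }(t,x)\in\mathcal{Q},\ y\in\R^n.
\]
By (\ref{moments}), $K_f<\infty$. We show that it is bounded independently of $f$.

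Choose $\varepsilon\in(0,1)$ with $\theta':=\theta(1-\varepsilon)^{-\beta}<1$. Fix $(t,x)\in\mathcal{Q}$ and $y\neq x$, and write $\lambda=\lambda(t,x)$. If $|x-y|\ge\varepsilon r\lambda$, then
\[
u(t,x)-u(t,y)\le1\le(\varepsilon r)^{-\beta}(|x-y|/\lambda)^\beta.
\]
Otherwise, Step 1 applies and $\sqrt s<\varepsilon\lambda$. On the event $\{|X_s-x|\le\varepsilon\lambda\}$, we have $(t-s,X_s)\in\mathcal{Q}$ and $\lambda(t-s,X_s)\ge(1-\varepsilon)\lambda$. By (\ref{moments}), the complementary event has probability at most
\[
Cs/(\varepsilon\lambda)^2\le C_2(|x-y|/\lambda)^\beta.
\]
By (\ref{semigroup}), $u(t,y)\ge E[u(t-s,Y_s)]$. Using (\ref{contract}), we get
\[
E_P[u(t-s,X^x_s)]-u(t,y)\le E[u(t-s,X_s)-u(t-s,Y_s)]\le(\theta'K_f+C_2)\Big(\frac{|x-y|}{\lambda}\Big)^\beta.
\]
The supremum of the left-hand side over $P\in\cP$ is $u(t,x)-u(t,y)$. Therefore
\[
K_f\le\max\{(\varepsilon r)^{-\beta},\ \theta'K_f+C_2\},
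\]
which gives the desired bound on $K_f$.

\textit{Step 3.} Let $O:=\{|x-x_0|<R/2\}$. Step 2 gives (\ref{estimate}) for $t\le1$ and Lipschitz $f$ with values in $[0,1]$, with $\|f\|_\infty$ replaced by $1$. By Lemma \ref{approx}, this bound passes first to upper semicontinuous and then to u.s.a.\ functions with values in $[0,1]$. A general $f$ is handled by adding a constant and rescaling. For $t>1$, use $T_tf=T_1(T_{t-1}f)$.

\textit{Step 4.} Conversely, assume (\ref{estimate}). Let $g:\R^n\to[0,1]$ be Lipschitz, and put $f_t(x):=g((x-x_0)/\sqrt t)$. For fixed $y$, the $L^2$ norm of $X_t^{x_0+\sqrt ty}-x_0-\sqrt ty-SB_t$ is $O(t)$, uniformly over $\cP$. By Brownian scaling,
\[
T_tf_t(x_0+\sqrt ty)\to\E[g(y+SB_1)]\qquad\text{as }t\downarrow0.
\]
Hence $|\E[g(y+SB_1)]-\E[g(SB_1)]|\le C|y|^\beta$. Let $L:=S(\ran a)$ with $a\in\Gamma$, and let $g\downarrow I_L$. Since $P_a(SB_1\in L)=1$, Lemma \ref{approx} (i) for the process $y+SB$ gives $c(\{y+SB_1\in L\})\ge1-C|y|^\beta$. By scaling,
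\[
c(\{y+SB_T\in L\})\ge1-C(|y|/\sqrt T)^\beta,
\]
which is positive for large $T$. Thus $S$ is regular.
\end{proof}

\section{Strong Markov property for $G$-SDEs}

For a function $\varphi$ on $\Omega'$, the strong Markov property is the identity
\begin{equation}\label{SM}
\E_{\tau+}[\varphi(X^x_{\tau+\cdot})]=\E[\varphi(X^y)]_{y=X^x_\tau}.
\end{equation}

\begin{theorem}\label{main}
Assume (H1) and (H2). Let $x\in\R^n$, let $\tau$ be any optional time, and let $\varphi$ be bounded and u.s.a.\ on $\Omega'$.
\begin{description}
\item[{\rm(i)}] We have $\E_{\tau+}[\varphi(X^x_{\tau+\cdot})]=\Psi_{0+}\varphi(X^x_{\tau+\cdot})$ q.s.\ on $\{\tau<\infty\}$.
\item[{\rm(ii)}] If $\varphi$ is lower semicontinuous, then (\ref{SM}) holds q.s.\ on $\{\tau<\infty\}$.
\item[{\rm(iii)}] If $\varphi(w)=\psi(w_0,w_{\varepsilon+\cdot})$ for some $\varepsilon>0$ and some bounded u.s.a.\ $\psi$, then (\ref{SM}) holds q.s.\ on $\{\tau<\infty,\ X^x_\tau\in\cR\}$. In particular, (\ref{smp}) holds q.s.\ on this event for every bounded Borel function and all $0\le t_1<\dots<t_m$.
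\end{description}
\end{theorem}
\begin{proof}
By (\ref{local}), we may assume that $\tau$ is bounded. Then (i) follows from (\ref{def}) and Lemma \ref{markov}.

(ii) For bounded continuous $\varphi$ and bounded $\tau$, this is \cite[Theorem 4.4]{HJL}, in view of Proposition \ref{cond} (iv). The lower semicontinuous case follows from Proposition \ref{cond} (iii).

(iii) By (i), it suffices to show that $\Psi_\delta\varphi(w)\to\E[\varphi(X^y)]$ as $\delta\downarrow0$, for every path $w$ with $y:=w_0\in\cR$. Put $g(v):=\E[\psi(y,X^v)]$. For $\delta\le\varepsilon/2$, (\ref{semigroup}) gives
\[
\Psi_\delta\varphi(w)=T_{\varepsilon-\delta}g(w_\delta),\qquad\E[\varphi(X^y)]=T_\varepsilon g(y)=\E[T_{\varepsilon-\delta}g(X^y_\delta)].
\]
By Theorem \ref{holder} and the boundedness of $g$, there is $C$ such that $|T_tg(v)-T_tg(y)|\le C|v-y|^\beta$ for all $v\in\R^n$ and $t\ge\varepsilon/2$. Therefore
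\[
|\Psi_\delta\varphi(w)-\E[\varphi(X^y)]|\le C|w_\delta-y|^\beta+C\,\E[|X^y_\delta-y|^\beta].
\]
The right-hand side tends to $0$ by (\ref{moments}).
\end{proof}

\begin{remark}\upshape
The identity (\ref{SM}) is preserved under uniform limits and increasing limits of $\varphi$. Hence (iii) also covers $\int_0^Tf(w_t)dt$ for bounded Borel $f$, and the indicator of $\{w:w_t\in A\text{ for some }t>0\}$ for Borel $A$. Functions that are only bounded from below are handled by truncation.

If $\cR=\R^n$ and $t_1>0$, the right-hand side of (\ref{smp}) is a continuous function of $X^x_\tau$. In this case the conditional expectation has an $\F_{\tau+}$-measurable version, which is not true for general Borel random variables \cite[Section 5]{NH}.
\end{remark}

The next theorem shows that the condition in Theorem \ref{main} (iii) is sharp.

\begin{theorem}\label{converse}
The following statements are equivalent.
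\begin{description}
\item[{\rm(a)}] Condition (N) holds.
\item[{\rm(b)}] For every $G$-SDE with $\sigma(x)\V=\R^n$ for all $x$, (\ref{smp}) holds q.s.\ on $\{\tau<\infty\}$, for all bounded Borel $\varphi$ and all optional times $\tau$.
\item[{\rm(c)}] The same holds for $G$-Brownian motion, $X^x=x+B$.
\item[{\rm(d)}] $\E_{0+}[I_L(B_1)]=\E[I_L(B_1)]$ q.s., for every linear subspace $L\subset\R^d$.
\item[{\rm(e)}] $y\mapsto\E[f(y+B_1)]$ is continuous on $\V$ for every bounded Borel $f$.
\end{description}
If (N) fails, there are a subspace $L$ and an event $D\in\F_{0+}$ such that
\begin{equation}\label{failure}
c(D)=c(\{B_1\in L\})=1,\qquad c(D\cap\{B_1\in L\})=0.
\end{equation}
\end{theorem}
\begin{proof}
We may assume that $\V\ne\{0\}$. Let the rows of $S_0$ form an orthonormal basis of $\V$. Then $S_0\V=\R^{\dim\V}$ and $B=S_0^\top S_0B$ q.s.

If (a) holds, then $\cR=\R^n$ for the equations in (b), so (b) follows from Theorem \ref{main}. Applying (b) to $dX=S_0dB$ gives (c), and (d) is a special case of (c). Theorem \ref{holder}, applied to the same equation, shows that (a) implies (e).

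Assume (e), and let $L:=\ran a$ with $a\in\Gamma$. The function $y\mapsto c(\{y+B_1\in L\})$ equals $1$ at $0$, so it is positive near $0$ in $\V$. Brownian scaling then gives (a).

It remains to show that (d) and (\ref{failure}) behave as claimed when (N) fails. Suppose it fails for $a\in\Gamma$ and $y_0\in\V$. Put $L:=\ran a$ and $u(t,y):=c(\{y+B_t\in L\})$. By Lemma \ref{approx} (i), $u(t,\cdot)$ is upper semicontinuous, hence Borel. For each $t\ge0$, (\ref{semigroup}) gives
\[
0=u(t+1,y_0)\ge E_{P_{a_*}}[u(t,y_0+B_1)].
\]
So $u(t,\cdot)=0$ Lebesgue-a.e.\ on $\V$. Consequently, the event
\[
D:=\{u(1-2^{-k},B_{2^{-k}})=0\text{ for all large }k\}\in\F_{0+}
\]
satisfies $P_{a_*}(D)=1$. Since $\E_{2^{-k}}[I_L(B_1)]=u(1-2^{-k},B_{2^{-k}})$, we have $\E_{0+}[I_L(B_1)]=0$ on $D$. On the other hand, $\E[I_L(B_1)]\ge P_a(B_1\in L)=1$. Thus (d) fails, and (\ref{failure}) follows from Proposition \ref{cond} (ii).
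\end{proof}

\begin{remark}\upshape
The statement (\ref{failure}) involves only the capacity. So the failure cannot be repaired by another definition of $\E_{0+}$, as long as $\E[I_D\E_{0+}[\xi]]=\E[I_D\xi]$ for $D\in\F_{0+}$.
\end{remark}

\begin{remark}\upshape
Some condition on $\sigma$ is needed in (b) for every nonlinear $G$, even a uniformly elliptic one. Indeed, suppose that the entry $a_{ij}$ ranges over $[m_-,m_+]$ as $a$ ranges over $\Gamma$, with $m_-<m_+$. Take $X^x=x+\langle B^i,B^j\rangle$ and $\xi=I_{\{X^0_1=m_+\}}$. Then $\E[\xi]=1$, while $\E_{0+}[\xi]=0$ $P_a$-a.s.\ if $a_{ij}=m_-$.

On the other hand, for one particular equation the condition $\cR=\R^n$ need not be necessary for (\ref{smp}), as degenerate classical SDEs show. For such an equation, Theorem \ref{main} (i) gives the exact value of the conditional expectation, but we do not obtain a criterion for (\ref{smp}) in terms of the coefficients.
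\end{remark}

Finally, we consider arbitrary Borel functions of the path. Let $\F'_\delta:=\sigma(w_t:t\le\delta)$ on $\Omega'$, and $\F'_{0+}:=\bigcap_{\delta>0}\F'_\delta$.

\begin{theorem}\label{paths}
For a given $G$-SDE, the following statements are equivalent.
\begin{description}
\item[{\rm(a)}] (\ref{SM}) holds q.s.\ on $\{\tau<\infty\}$, for all $x$, all optional times $\tau$ and all bounded Borel $\varphi$ on $\Omega'$.
\item[{\rm(b)}] For all $y\in\R^n$ and $A\in\F'_{0+}$, either $X^y\in A$ q.s.\ or $X^y\notin A$ q.s.
\end{description}
If all $h_{ij}$ vanish, they hold if and only if, for each $y$, the matrix $\sigma(y)a\sigma(y)^\top$ does not depend on $a\in\Gamma$. In particular, they hold for $B$ if and only if $\Gamma$ is a single point.
\end{theorem}
\begin{proof}
For $A\in\F'_{0+}$, we have $\Psi_{0+}I_A=I_A$. So (a) with $\tau=0$ and Theorem \ref{main} (i) give $I_A(X^y)=c(\{X^y\in A\})$ q.s., which is (b).

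Assume (b), and fix $y$. For $P,P'\in\cP$, the function $\Psi_{2^{-k}}\varphi$ has an $\F'_{2^{-k}}$-measurable version under the sum of the two laws of $X^y$. Hence $\Psi_{0+}\varphi$ has an $\F'_{0+}$-measurable version under this sum. By (b), $\Psi_{0+}\varphi(X^y)$ is a.s.\ equal to the same constant under $P$ and $P'$. It is therefore q.s.\ constant. By Theorem \ref{main} (i) and Proposition \ref{cond} (ii),
\begin{equation}\label{germ}
\Psi_{0+}\varphi(X^y)=\E[\varphi(X^y)]\qquad\text{q.s., for every }y.
\end{equation}
Now let $\tau$ be bounded and $P\in\cP$. Then $X^x_{\tau+\cdot}=\Phi(X^x_\tau,M)$ a.s., where $M:=B_{\tau+\cdot}-B_\tau$ is a $\Gamma$-martingale in a filtration for which $X^x_\tau$ is known at time $0$. So the conditional law of $M$ given $X^x_\tau$ belongs to $\cP$ a.s. Thus (\ref{germ}) and Theorem \ref{main} (i) give (\ref{SM}), and (a) follows from (\ref{local}).

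Let $h_{ij}=0$. If $\sigma a\sigma^\top$ does not depend on $a$, then under every $P\in\cP$ the process $X^y$ solves the martingale problem of the classical Lipschitz SDE with coefficients $b$ and $\sigma a_*^{1/2}$. This problem is well posed, and (b) is Blumenthal's law. Suppose instead that $\sigma(y)a\sigma(y)^\top\ne\sigma(y)a'\sigma(y)^\top$ for some $y,a,a'$. Compute the quadratic variation $\langle w\rangle$ along dyadic partitions, and let
\[
A:=\{w:2^k\langle w\rangle_{2^{-k}}\to\sigma(y)a\sigma(y)^\top\}\in\F'_{0+}.
\]
Then $P_a(X^y\in A)=1$ and $P_{a'}(X^y\in A)=0$, so (b) fails.
\end{proof}

\section{Applications}

We now decide condition (N) in several cases. In each of them, Theorem \ref{converse} settles whether $B$ has the strong Markov property for Borel cylinder functions.

\begin{proposition}\label{easy}
\begin{description}
\item[{\rm(i)}] If $S\V=\R^n$ and $SaS^\top$ has rank at least $n-1$ for all $a\in\Gamma$, then $S$ is regular. In particular, (N) holds if every $a\in\Gamma$ has rank at least $\dim\V-1$.
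\item[{\rm(ii)}] If $\Gamma$ contains $e_ie_i^\top$ for every vector $e_i$ in some basis of $\V$, then (N) holds.
\end{description}
\end{proposition}
\begin{proof}
(i) Under $P_{a_*}$, the process $SB$ is a nondegenerate Brownian motion in $\R^n$, so it hits every affine hyperplane. The second assertion is the case $S=S_0$.

(ii) Use the covariance $e_ie_i^\top$ until the $i$th coordinate of $y+B$ in this basis vanishes, for $i=1,2,\dots$ in turn. This reaches $0$ in finite time, and $0$ lies in every range.
\end{proof}

Part (ii) covers $\Gamma=\{0\le a\le\Id\}$ and $\Gamma=\{a\ge0:\tr a=1\}$. By part (i), a scalar $G$-SDE has $\cR=\{x:\sigma(x)\V\ne\{0\}\}$, for every $G$.

For the remaining results we use It\^o's formula. If $Z$ is a continuous local martingale with $d\langle Z\rangle_t=a_tdt$, and $e_t:=Z_t/|Z_t|$, then as long as $Z\ne0$,
\begin{equation}\label{log}
d\log|Z_t|=\frac{\langle e_t,dZ_t\rangle}{|Z_t|}+\frac{\tr a_t-2\langle a_te_t,e_t\rangle}{2|Z_t|^2}\,dt.
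\end{equation}
The threshold in the next theorem is the one known from fundamental solutions of Pucci's operators; see \cite{ASS}.

\begin{theorem}\label{threshold}
Let $d\ge2$, $\kappa\ge1$ and $\Gamma=\{a\ge0:\lambda_{\max}(a)\le\min\{1,\kappa\lambda_{\min}(a)\}\}$. Then (N) holds if and only if $\kappa>d-1$.
\end{theorem}
\begin{proof}
The only singular matrix in $\Gamma$ is $0$. So (N) says that the origin can be hit from every $y\ne0$.

Let $\kappa>d-1$. Run $Z$ from $y$ with covariance $a_t=e_te_t^\top+\kappa^{-1}(\Id-e_te_t^\top)\in\Gamma$ until it hits $0$. Then $|Z|$ is a Bessel process of dimension $1+(d-1)/\kappa<2$, which reaches $0$ in finite time.

Let $\kappa\le d-1$. For $a\in\Gamma$ and $|e|=1$,
\[
\tr a-2\langle ae,e\rangle\ge(d-1)\lambda_{\min}(a)-\lambda_{\max}(a)\ge0.
\]
By (\ref{log}), under each $P\in\cP$ the process $\log|y+B|$ is a bounded submartingale until $|y+B|$ leaves $(\varepsilon,R)$, where $\varepsilon<|y|<R$. Hence $|y+B|$ reaches $\varepsilon$ before $R$ with probability at most $\log(R/|y|)/\log(R/\varepsilon)$. Letting $\varepsilon\downarrow0$ and then $R\uparrow\infty$, we see that $0$ is q.s.\ never hit.
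\end{proof}

\begin{theorem}
For $d=1$, condition (N) always holds. For $d=2$, it fails if and only if $\Gamma=\{\lambda a:0\le\lambda\le1\}$ for some positive definite matrix $a$.
\end{theorem}
\begin{proof}
By Proposition \ref{easy} (i) and its proof, we only need to consider the case $d=2$, $\V=\R^2$, $0\in\Gamma$, and to decide whether the origin can be hit. Condition (N) is invariant under invertible linear maps. If $\Gamma$ consists of multiples of one matrix, then it has the stated form, and (N) fails by Theorem \ref{threshold} with $\kappa=1$.

Otherwise, after a linear change of coordinates, $\Gamma$ contains $\Id$ and a positive definite matrix $a'$ that is not a multiple of $\Id$. On the unit circle, put
\[
g(e):=\tr a'-2\langle a'e,e\rangle,\qquad\chi:=g^-\wedge1,\qquad a(e):=\Id+\chi(e)(a'-\Id)\in\Gamma.
\]
Then $\tr a(e)-2\langle a(e)e,e\rangle=\chi(e)g(e)$. This function is nonpositive, and it is negative near the top eigenvector of $a'$.

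Let $W$ be a planar Brownian motion, and let $Z$ solve the Lipschitz equation
\[
dZ_u=|Z_u|\,a(Z_u/|Z_u|)^{1/2}dW_u,\qquad Z_0=y\ne0.
\]
The direction $e_u=Z_u/|Z_u|$ is a nondegenerate diffusion on the circle, so it is ergodic, with an invariant law $\mu$ of full support. By (\ref{log}) and the law of large numbers for martingales,
\[
\frac1u\log|Z_u|\to\frac12\int\chi g\,d\mu<0\qquad\text{a.s.}
\]
Hence $Z_u\to0$ and $\zeta:=\int_0^\infty|Z_u|^2du<\infty$. Change time by the inverse of $u\mapsto\int_0^u|Z_v|^2dv$, and keep the process at $0$ after time $\zeta$. The result has the form $y+M$, where $M$ is a $\Gamma$-martingale, and it hits $0$ at time $\zeta$. Thus (N) holds.
\end{proof}

In particular, in the plane the strong Markov property for Borel cylinder functions holds for $\Gamma=\{\Id\}$, fails for the larger set $\{\lambda\Id:0\le\lambda\le1\}$, and holds again for every $\Gamma$ that contains the latter set together with one matrix not proportional to $\Id$.

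\end{document}
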